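\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\Zp{\widehat{\ZZ}_p}
\def\m{{\sf m}}
\def\fa{{\mathfrak a}}
\def\cU{{\mathcal U}}
\def\cF{{\mathcal F}}
\def\val{\operatorname{val}}

\begin{document}

\title[Isomorphism classes of quantum lens spaces]{The Isomorphism Classes of the $C^*$-Algebras\\ of Quantum Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph $C^*$-algebras $C(L_q^{2n+1}(N;m_0,\ldots,m_n))$ of quantum lens spaces are classified by explicit congruences on the weights, for all $n$ and $N$, provided that each of $m_0,\ldots,m_{n-1}$ is coprime with $N$ or divisible by $N$. This includes all coprime weights, and arbitrary weights when $N$ is prime. For coprime weights, a complete invariant is formed by the residues of certain products of $\varphi(Q)$ consecutive weights modulo the prime powers $Q$ dividing $N$. The isomorphism classes are counted. It follows that the formula conjectured by Jensen, Klausen and Rasmussen holds for square-free $N$, and fails in high dimensions whenever $N$ is divisible by the square of an odd prime.
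\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the $C^*$-algebra of a quantum lens space depends on its weights. These algebras are known to be graph $C^*$-algebras. Different weights usually give different graphs, and we decide which of these graphs give the same algebra.

A quantum lens space $L_q^{2n+1}(N;\m)$ is the quotient of the quantum sphere of Vaksman and Soibelman \cite{VS} by an action of the cyclic group $\ZZ_N$ with weights $\m=(m_0,\ldots,m_n)$. Hong and Szyma\'nski \cite{HS} described its algebra by a graph when all the weights are coprime with $N$. Brzezi\'nski and Szyma\'nski \cite[Theorem~2.2]{BS} extended the description to arbitrary weights. Their graph needs a correction if $m_0$ is not coprime with $N$, which was supplied by Gotfredsen and Zegers \cite{GZ} after an observation of Ruiz.

Eilers, Restorff, Ruiz and S{\o}rensen \cite{ERRS1,ERRS2} reduced the isomorphism problem for such graph algebras to an equivalence of integer matrices, and solved it in terms of the weights for $n\leq 3$ in the coprime case. The case of $n\leq 3$ with one non-coprime weight is treated in \cite{GZ}. For coprime weights and general $n$, Jensen, Klausen and Rasmussen \cite{JKR} found the first dimension in which the algebra depends on the weights. They also proved that there are at least
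\begin{equation}\label{jkr}
\prod_{p\mid N,\ p\ \mathrm{prime}}(p-1)^{\max(0,\,n+1-p)}
\end{equation}
isomorphism classes, and conjectured on the basis of computer experiments that this is the exact number if $4\nmid N$. An account of the state of the problem is given in the introduction to \cite{EZ}. To our knowledge, no complete criterion in terms of the weights, valid for all $N$, has been available beyond dimension seven.

For coprime weights our answer is as follows, with $\varphi$ denoting Euler's function. The algebras $C(L_q^{2n+1}(N;\m))$ and $C(L_q^{2n+1}(N;\m'))$ are isomorphic if and only if
$$
m_km_{k+1}\cdots m_{k+\varphi(Q)-1}\equiv m'_km'_{k+1}\cdots m'_{k+\varphi(Q)-1}\pmod Q,
$$
for every prime power $Q=p^b>1$ dividing $N$ and all $k$ with $Q/p\leq k\leq n+1-Q$. The congruences with $b=1$ are the invariants behind \eqref{jkr}. Those with $b\geq2$ and $p$ odd first occur for $N=9$ in dimension $23$, where there are $1536$ classes instead of the conjectured $512$. The full result, Theorem~\ref{thm.main}, also covers classically singular spaces: the last weight is arbitrary, and any of the others may be divisible by $N$. In particular it settles the isomorphism problem for all weights when $N$ is prime.

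Our conventions for graph algebras are those of \cite{BPRS}. For a finite graph $E$ without sinks, with source and range maps $s$ and $r$, the algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$ and partial isometries $S_e$, indexed by vertices and edges, such that
$$
S_e^*S_e=P_{r(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*.
$$

In Section~\ref{sec.graph} we recall the graphs of quantum lens spaces and identify the $K_0$-groups of their subquotients with quotients of the group ring of $\ZZ_N$. This takes the place of the path counting used in earlier work. The resulting filtered groups depend only on the numbers $\gcd(m_i,N)$, and the weights enter through distinguished generators. One therefore needs to know which scalars a filtered additive map can induce on the successive quotients. Section~\ref{sec.filt} answers this question by duality, from the relations in a graded ring in two variables. Section~\ref{sec.class} contains the classification, the count of the classes and examples.

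\section{Quantum lens spaces and triangular graphs}\label{sec.graph}

Here we translate the isomorphism problem into a problem about abelian groups.

Fix $q\in(0,1)$, $n\geq1$ and $N\geq 2$. The algebra $C(S_q^{2n+1})$ is the universal $C^*$-algebra generated by $z_0,\ldots,z_n$ with $z_iz_j=qz_jz_i$ for $i<j$, $z_iz_j^*=qz_j^*z_i$ for $i\neq j$, and
$$
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{j>i}z_jz_j^*,\qquad \sum_jz_jz_j^*=1.
$$
For positive integers $\m=(m_0,\ldots,m_n)$, the algebra $C(L_q^{2n+1}(N;\m))$ consists of the fixed points of the automorphism $z_j\mapsto e^{2\pi \mathrm{i}m_j/N}z_j$.

Let $\Gamma$ be the graph with vertices $(i,r)$, $0\leq i\leq n$, $r\in\ZZ_N$, and one edge from $(i,r)$ to $(j,r+m_i)$ for each $j\geq i$. We call $i$ the {\em level} of $(i,r)$. Writing $\langle\ \rangle$ for the generated subgroup of $\ZZ_N$, put
$$
W=\{(i,r)\;|\; 0\leq r<\gcd(m_i,N),\ r\in\langle m_0,\ldots,m_i\rangle\}.
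$$
The graph $E(N;\m)$ has vertex set $W$. Its edges are the paths of positive length in $\Gamma$ which begin and end in $W$ and do not meet $W$ in between. By \cite[Theorem~2.2]{BS}, in the corrected form of \cite[Section~3]{GZ},
\begin{equation}\label{model}
C(L_q^{2n+1}(N;\m))\cong C^*(E(N;\m)).
\end{equation}
Two simple observations will be used often (compare \cite[Section~2]{JKR}).
\begin{itemize}
\item[(R1)] Multiplying $\m$ by an integer coprime with $N$ does not change the algebra, because it does not change the group of automorphisms that acts.
\item[(R2)] Replacing $m_0$ or $m_n$ by another generator of the same subgroup of $\ZZ_N$ does not change $E(N;\m)$. Indeed, before returning to $W$, a path from $(0,0)$ can leave level $0$ for $(j,r)$ in exactly one way for each $j>0$ and $r\in\langle m_0\rangle$. A path that has reached $(n,r)$ continues in a unique way to the representative of $r+\langle m_n\rangle$.
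\end{itemize}

Call a finite graph {\em triangular} if it has exactly one loop at each vertex, no other simple cycles, and a vertex, the {\em root}, from which all vertices can be reached. Write $u\succ v$ if $u\neq v$ and there is a path from $u$ to $v$. Let $B$ be the adjacency matrix minus the identity, and let $\cU$ be the group of integer matrices $I+C$ with $C_{uv}=0$ unless $u\succ v$. Matrices $B$ and $B'$ are {\em equivalent} if $B'=UBV$ with $U,V\in\cU$. The graph $E(N;\m)$ is triangular with root $(0,0)$, and $(i,r)\succ(j,r')$ exactly when $i<j$ and $r'-r\in\langle m_i,\ldots,m_j\rangle$. Thus its ordered vertex set depends only on the numbers $\gcd(m_i,N)$.

The next two lemmas belong to the classification theory of \cite{ERRS1,ERRS2}, from which the idea of realising row and column additions by changes of the graph is taken. For triangular graphs they have short direct proofs.

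\begin{lemma}\label{lem.moves}
Let $E$ and $E'$ be triangular graphs with the same ordered vertex set. If their matrices $B$ and $B'$ are equivalent, then $C^*(E)\cong C^*(E')$.
\end{lemma}
\begin{proof}
Denote the matrix units by $e_{uv}$. Let $f$ be an edge from $u$ to $v\neq u$, and replace it by edges $[fe]$ from $u$ to $r(e)$, one for each $e$ with $s(e)=v$. The new graph has matrix $(I+e_{uv})B$. The assignments $S_{[fe]}\mapsto S_fS_e$ and $S_f\mapsto\sum_eS_{[fe]}S_e^*$, with all other generators fixed, define mutually inverse isomorphisms of the two graph algebras. Using such row additions we may assume that $B_{uv}>0$ and $B'_{uv}>0$ whenever $u\succ v$.

Next let $f$ again be an edge from $u$ to $v\neq u$, and put $\pi=1-S_fS_f^*$. Form $E_f$ by deleting $f$ and adding an edge $[ef]$ from $s(e)$ to $v$ for each $e$ with $r(e)=u$, including the loop. The matrix of $E_f$ is $B(I+e_{uv})$. The formulae
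$$
P_w\mapsto P_w\pi,\qquad S_e\mapsto S_e\pi,\qquad S_{[ef]}\mapsto S_eS_f
$$
define a unital homomorphism $C^*(E_f)\to\pi C^*(E)\pi$, which is non-zero on all vertex projections. It intertwines the gauge action with the circle action on $C^*(E)$ that fixes $S_f$ and scales all other $S_e$, so it is injective by the gauge-invariant uniqueness theorem \cite[Theorem~2.1]{BPRS}. Let $D$ be its image. Since $\pi S_f=0$ and $S_f^*S_f\in D$, the space $D+S_fD+DS_f^*+S_fDS_f^*$ is a $*$-algebra. It contains the generators of $C^*(E)$, and compression by $\pi$ shows that $D=\pi C^*(E)\pi$.

The projections $S_fS_f^*$ and $P_v$ are equivalent and orthogonal, so their complements are unitarily equivalent. Hence $C^*(E_f)\cong(1-P_v)C^*(E)(1-P_v)$. The right hand side depends only on $v$. If $f$ is taken to start at the root, whose column in $B$ is zero, then $E_f\cong E$. Therefore $C^*(E_f)\cong C^*(E)$ for every $f$.

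Every non-negative matrix in $\cU$ is a product of matrices $I+e_{uv}$ with $u\succ v$, as one sees by factoring it column by column. Thus multiplying $B$ or $B'$ on either side by such a matrix preserves the algebra. Let $B'=UBV$. Choosing the entries recursively and large enough, we find non-negative $U_1,V_1\in\cU$ such that $U_1U$ and $VV_1$ are non-negative. The equality $U_1B'V_1=(U_1U)B(VV_1)$ finishes the proof.
\end{proof}

A set $X$ of vertices is {\em convex} if $u\succ v\succ w$ and $u,w\in X$ imply $v\in X$. Let $K(X)$ be the abelian group with generators $[v]$ and relations $\sum_{w\in X}B_{vw}[w]=0$, for $v\in X$. Objects attached to a second graph $E'$ carry a prime.

\begin{lemma}\label{lem.k}
If $E$ and $E'$ are triangular and their algebras are stably isomorphic, then there are an order isomorphism $\sigma$ of the vertex sets and isomorphisms $\theta_X:K(X)\to K'(\sigma X)$, for all convex $X$, such that
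\begin{equation}\label{unip}
\theta_X[v]\in[\sigma v]+\sum_{w\in X,\ w\prec v}\ZZ\,[\sigma w],\qquad v\in X.
\end{equation}
They commute with the maps $K(X_1)\to K(X)$, $[v]\mapsto[v]$, for $X_1$ downward closed in $X$.
\end{lemma}
\begin{proof}
Every vertex carries a loop, so all hereditary sets are saturated. By \cite[Theorem~4.1]{BPRS} they correspond to the gauge-invariant ideals, and these are generated by vertex projections. Conversely, an ideal of the stabilisation which is generated by projections is gauge-invariant, since the circle is connected. A stable isomorphism therefore induces an isomorphism of the lattices of hereditary sets, and so an order isomorphism $\sigma$.

A convex set $X$ is the difference of its hereditary closure and a hereditary set. The corresponding subquotient has the algebra of the graph restricted to $X$ as a full corner, so its $K_0$-group is $K(X)$, with $[v]$ the class of $P_v$ \cite[Theorem~3.2]{RS}. This gives isomorphisms $\theta_X$, natural for ideals and quotients. The subquotient for $X=\{v\}$ is Morita equivalent to $C(\TT)$, and positivity gives $\theta_{\{v\}}[v]=[\sigma v]$. Naturality for the ideal $\{w\in X\;|\;w\preceq v\}$ and its quotient $\{v\}$ gives \eqref{unip}.
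\end{proof}

For the graph $E(N;\m)$, let $K[i,j]$ denote the group $K(X)$ for the set $X$ of all vertices of levels $i,\ldots,j$, and put
$$
\Pi_{i,k}=\prod_{i\leq l<k}(1-t^{m_l})\in\ZZ[t].
$$
The following description parallels the familiar one for classical lens spaces; see \cite{ABL} for quantum lens spaces with equal weights.

\begin{lemma}\label{lem.ring}
Let $m_0$ be coprime with $N$. Then
$$
K[i,j]\cong\ZZ[t]/(1-t^N,\Pi_{i,j+1}),\qquad [k,r]\mapsto t^r(\Pi_{i,k}-\Pi_{i,k+1}),
$$
and the vertices of levels at least $k$ span the ideal generated by $\Pi_{i,k}$. If $i\geq1$ and $N\mid m_{i-1}$, and $X$ consists of $(i-1,r)$ and the levels $i,\ldots,j$, then the kernel of $K[i,j]\to K(X)$ is $\ZZ t^r$.
\end{lemma}
\begin{proof}
Consider the group generated by all the vertices of $\Gamma$ of levels $i,\ldots,j$, with relations $[k,r]=\sum_{l=k}^j[l,r+m_k]$. Every cycle of $\Gamma$ meets $W$. Hence the generators outside $W$ can be eliminated by their own relations, each becoming a sum of elements of $W$ of the same or later levels. What remains is the presentation of $K[i,j]$. On the other hand, this group is a $\ZZ[t]/(1-t^N)$-module with $t[k,r]=[k,r+1]$. In terms of the module generators $a_k=\sum_{l=k}^j[l,0]$, the relations read $a_{k+1}=(1-t^{m_k})a_k$, where $a_{j+1}=0$. Sending $a_i$ to $1$ gives the first two claims. Passing to $K(X)$ adds one free generator and the relation $\sum_{l=i}^j[l,r]=0$, that is, $t^r=0$.
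\end{proof}

\section{Filtered maps between truncated group rings}\label{sec.filt}

This section contains the arithmetic part of the classification. We put $x=1-t$ and
$$
f_k(x)=\frac{1-(1-x)^k}{x}=1+t+\cdots+t^{k-1}.
$$
For a fixed divisor $g$ of $N$ we write $f=f_N$ and $F=f_N/f_g$, so that $f(0)=N$ and $F(0)=N/g$.

Suppose first that $g<N$ are powers of a prime $p$, allowing $g=1$. Let $\Zp$ denote the $p$-adic integers. In $\Zp[[x,y]]$ consider the ideals $\fa=(x,y)$ and $J=(f(x),F(y))$. Let $T$ be the homogeneous ideal of $S=\Zp[x,y]$ whose part $T_d$ consists of the forms of degree $d$ lying in $J+\fa^{d+1}$. In other words, $T$ is spanned by the initial forms of elements of $J$. Put $\delta_g=1$ and, for the powers $Q$ of $p$ with $g<Q\leq N$,
$$
\delta_Q=x^{Q/p-1}y^{Q/p-g}\bigl(x^{\varphi(Q)}-y^{\varphi(Q)}\bigr).
$$
The degrees $d_g=0$ and $d_Q=Q+Q/p-g-1$ of these forms increase strictly with $Q$.

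For $g=1$ the next result is closely related to the presentation of the graded ring of $\ZZ[\ZZ_N\times\ZZ_N]$ with respect to the augmentation ideal. Such rings were studied in \cite{PV,Hal,BT} and, as graded character rings, in \cite{Che,Yag}; the group $\ZZ_4\times\ZZ_4$ is treated in \cite[Theorem~1.3]{Che}. We claim no novelty for that presentation. Since we need all values of $g$, a full proof is given.

\begin{proposition}\label{prop.cone}
The ideal $T$ is generated by the forms $(N/Q)\delta_Q$, $g\leq Q\leq N$.
\end{proposition}
\begin{proof}
The letters $Q,Q'$ denote powers of $p$ between $g$ and $N$, and $P=Q/p$. Let $\Delta_Q$ be the ideal of $S$ generated by the $(N/Q')\delta_{Q'}$ with $Q'\leq Q$, and let $\Delta=\Delta_N$.

{\em Step 1: the ring $S/\Delta$.} We have $\Delta\cap(N/Q)S=\Delta_Q$, by descending induction on $Q$. Indeed, if $(N/Q)\delta_Qa+z$ with $z\in\Delta_P$ is divisible by $N/P$, then $p\mid a$, and the element lies in $\Delta_P$ because $\delta_P$ divides $\delta_Q$. Hence the filtration of $S/\Delta$ by powers of $p$ has the quotients $\FF_p[x,y]/(\delta_Q)$, $g<Q\leq N$. It follows that no non-zero element of $S/\Delta$ is annihilated by a power of $(x,y)$, and that for large $d$ the $\Zp$-module $(S/\Delta)_d$ has length
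$$
\ell=\sum_{g<Q\leq N}d_Q.
$$

{\em Step 2: auxiliary series.} Put $\xi=1-x$ and $\zeta=1-y$. The ring $A=\Zp[[x,y]]/J$ is reduced and free of finite rank over $\Zp$. It embeds in the ring of $\overline{\QQ}_p$-valued functions on
$$
\Omega=\{(\xi,\zeta)\;|\;\xi^N=\zeta^N=1,\ \xi\neq1,\ \zeta^g\neq1\}.
$$
For $Q>g$ define
$$
\Theta_Q=\prod_\alpha(\zeta-\xi^\alpha)\prod_{0<j<P}(\xi-\zeta^{pj})\in\Zp[[x,y]].
$$
Here $\alpha$ runs through those numbers $\omega+pj$, with $\omega\in\Zp$, $\omega^p=\omega$ and $0\leq j<P$, which are not divisible by $Q/g$. They represent all the $Q-g$ classes modulo $Q$ that are not divisible by $Q/g$.

The series $\Theta_Q$ vanishes at the points of $\Omega$ with $\xi^Q=\zeta^Q=1$. Indeed, either $\zeta$ is a power of $\xi$, and the exponent is not divisible by $Q/g$ since $\zeta^g\neq1$, or $\xi$ is a non-trivial power of $\zeta^p$. Up to sign, the initial form of $\Theta_Q$ is
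$$
\eta_Q=\prod_\alpha(y-\alpha x)\prod_{0<j<P}(x-pjy),
$$
of degree $d_Q$. We claim that
\begin{equation}\label{eta}
(N/Q)\eta_Q\equiv\pm(N/Q)\delta_Q\pmod{\Delta_P}.
\end{equation}
In particular $\eta_Q\equiv\pm\delta_Q$ modulo $p$.

We use a variant of Bauer's classical congruence, namely $\prod_{0\leq j<P}(z-pjw)\equiv z^P$ modulo $P$. It follows by induction on $P$, because the product for $pP$ is congruent modulo $pP$ to the $p$-th power of the product for $P$. Apply it to the second product in $\eta_Q$, and to each $\omega$ in the first. For $\omega=0$ there are $g$ omitted factors, each congruent to $y$ modulo $Q/g$. We obtain
$$
\eta_Q\equiv\pm\mu\pmod{\min(P,Q/g)},\qquad\mbox{where }\ \mu=x^{P-1}y^{P-g}(x^{p-1}-y^{p-1})^P.
$$
If $g>1$, the modulus is $Q/g$. If $g=1$ and $Q=p$, then $\eta_Q=\pm\mu$. If $g=1$ and $Q>p$, then $\eta_Q\mp\mu$ is divisible by $P$ and by $\delta_p=x^{p-1}-y^{p-1}$, hence by $P\delta_p$. In all cases $(N/Q)(\eta_Q\mp\mu)\in\Delta_P$. Furthermore, the binomial formula gives
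$$
\mu-\delta_Q=x^{P-1}y^{P-g}\sum_{0<i<P}(-1)^{P-i}\binom Pi\bigl(x^{(p-1)i}-y^{(p-1)i}\bigr)y^{(p-1)(P-i)}.
$$
Let $p^{b-1}$ be the largest power of $p$ dividing $i$. Then $p^b\leq P$, the binomial coefficient is divisible by $Q/p^b$, and $\varphi(p^b)$ divides $(p-1)i$. So $N/Q$ times the $i$-th term is a multiple of $(N/p^b)\delta_{p^b}$ if $p^b>g$, and of $N/g$ otherwise. This proves \eqref{eta}.

{\em Step 3: $T$ contains $\Delta$ in all large degrees.} Let $\val$ be the valuation with $\val(p)=1$. A root of unity $\xi$ of order $p^b>1$ has $\val(1-\xi)=1/\varphi(p^b)$. Let $\bar A$ be the integral closure of $A$ in $A\otimes\QQ$; it contains $A$ with finite index.

The series $z=\Theta_Qf_N(x)/f_Q(x)$ has initial form $\pm(N/Q)\eta_Q$. It vanishes on $\Omega$ except at points with $\xi^Q=1\neq\zeta^Q$, and there $\val(x)>\val(y)$. Thus $x^kz/y^{k+d_Q+1}$ tends to zero in $A\otimes\QQ$, and so lies in $A$ for large $k$. For such $k$ we have $x^kz\in J+\fa^{k+d_Q+1}$, that is, $x^k(N/Q)\eta_Q\in T$. The series $\Theta_Qf_N(y)/f_Q(y)$ shows in the same way that $y^k(N/Q)\eta_Q\in T$ for large $k$. By \eqref{eta}, $\Delta$ is generated by $N/g\in T$ and the $(N/Q)\eta_Q$, so the claim follows.

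{\em Step 4: $T\subseteq\Delta$.} The number of points of $\Omega$ of order exactly $Q$ is
$$
(Q-1)(Q-g)-(P-1)(P-g)=\varphi(Q)d_Q,
$$
and $\min(\val x,\val y)=1/\varphi(Q)$ at each of them. Hence $\bar A/\fa^d\bar A$ has length $d\sum_\Omega\min(\val x,\val y)=d\ell$, and
$$
\sum_{j<d}\operatorname{length}(S/T)_j=\operatorname{length}(A/\fa^dA)\geq d\ell-\operatorname{length}(\bar A/A).
$$
By Steps 1 and 3, $(S/T)_j$ has length at most $\ell$ for large $j$. So the length equals $\ell$ for infinitely many $j$, and $T$ agrees with $\Delta$ in infinitely many degrees. Every form in $T$ is therefore multiplied into $\Delta$ by some power of $(x,y)$, and lies in $\Delta$ by Step 1.

{\em Step 5: $\Delta\subseteq T$.} For $b\geq 1$, the cyclotomic polynomial $f_{p^b}/f_{p^{b-1}}$ is congruent to $\pm x^{\varphi(p^b)}$ modulo $p$ and has constant term $p$. Hence
\begin{equation}\label{ratio}
f_N/f_Q\equiv(N/Q)\,\varepsilon_Q(x)\pmod{x^{\varphi(pQ)}}
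\end{equation}
for some $\varepsilon_Q\in1+x\Zp[[x]]$.

We regard an element $G$ of $J$ as given together with an expression $G=Cf(x)+C'F(y)$, and we write $C(0,y)=\sum_ja_j(G)y^j$. Let $Q>g$. By \eqref{ratio} for $P$, the coefficients of $F(y)=(f_P/f_g)(f_N/f_P)$ in degrees less than $P$ are divisible by $N/P$. The coefficient $\pm\binom Ni$ of $x^{i-1}$ in $f$ is divisible by $N/P$ for $i<Q$, and is $N/Q$ times a unit for $i=Q$. Consequently, for $0\leq j\leq P-g$,
\begin{equation}\label{test}
N/P\ \mbox{ divides the coefficient of }x^{Q-1}y^j\mbox{ in }G\quad\Longleftrightarrow\quad p\mid a_j(G).
\end{equation}

We show by induction on $Q$ that some $G_Q\in J$ has initial form $(N/Q)\delta_Q$. Take $G_g=F(y)$, with $C=0$. Now let $Q>g$. By its vanishing property,
$$
\Theta_Q=Cf_Q(x)+C'f_Q(y)/f_g(y)
$$
for some $C,C'$. Since $\eta_Q\equiv\pm\delta_Q$ modulo $p$, the statement \eqref{test} with $N$ replaced by $Q$ shows that the coefficient of $y^{P-g}$ in $C(0,y)$ is a unit. Put
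$$
G=C\varepsilon_Q(x)^{-1}f(x)+C'\varepsilon_Q(y)^{-1}F(y).
$$
Then $a_{P-g}(G)$ is a unit, and $G\equiv(N/Q)\Theta_Q$ modulo $\fa^Q$ by \eqref{ratio}.

Suppose that the initial form of $G$ has degree $d<d_Q$. Then $d\geq Q$. By Step 4 we can remove this form by subtracting elements $HG_{Q'}$, where $Q'<Q$ and $H$ is a form of degree $d-d_{Q'}$. This does not change $a_{P-g}(G)$ modulo $p$. For $Q'=g$ that is clear. For $Q'>g$, we have $G_{Q'}\in\fa^{d_{Q'}}$, so \eqref{test} for $Q'$ gives $p\mid a_j(G_{Q'})$ for $j<Q'/p-g$. Hence $p\mid a_j(HG_{Q'})$ for $j<d-Q'+1$, and $d-Q'+1>Q-P\geq P$.

After finitely many subtractions we have $G\in\fa^{d_Q}$, and $a_{P-g}(G)$ is still a unit. By Step 4, the part of $G$ of degree $d_Q$ is $\lambda(N/Q)\delta_Q+z$ with $\lambda\in\Zp$ and $z\in\Delta_P$. As $N/P$ divides $z$, \eqref{test} shows that $\lambda$ is a unit. Since $z\in T$ by induction, $(N/Q)\delta_Q\in T$.
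\end{proof}

We return to arbitrary $g\mid N$, and denote by $g_p$ and $N_p$ the largest powers of a prime $p$ dividing $g$ and $N$. Consider the finite groups
$$
M_1=\ZZ[x]/(f,x^n),\qquad M_2=\ZZ[x]/(F,x^n).
$$
An additive map $D:M_1\to M_2$ is said to have {\em diagonal} $(e_1,\ldots,e_n)\in\ZZ^n$ if $D(x^{k-1})\in e_kx^{k-1}+x^kM_2$ for $k=1,\ldots,n$.

\begin{proposition}\label{prop.diag}
There is an additive map $M_1\to M_2$ with diagonal $(e_1,\ldots,e_n)$ if and only if
$$
e_k\equiv e_{k+\varphi(Q)}\pmod{Q/g_p},\qquad Q/p\leq k\leq n+g_p-Q,
$$
for every prime $p$ and every power $Q$ of $p$ with $g_p<Q\leq N_p$.
\end{proposition}
\begin{proof}
Define $\lambda:M_2\to\QQ/\ZZ$ by letting $\lambda(a)$ be the coefficient of $x^{n-1}$ in $a/F\in\QQ[[x]]$. We have $\lambda(ax^{n-k}M_2)=0$ exactly when the first $k$ coefficients of $a/F$ are integers, that is, when $a\in x^kM_2$. In particular the pairing $\lambda(ab)$ on $M_2$ is perfect. So the formula $\beta(x^iy^j)=\lambda(D(x^i)x^j)$ gives a bijection between additive maps $D$ and additive maps
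$$
\beta:\ZZ[x,y]/(f(x),F(y),x^n,y^n)\longrightarrow\QQ/\ZZ.
$$
Under it, $D$ has the given diagonal if and only if $\beta$ vanishes on $(x,y)^n$ and
\begin{equation}\label{beta}
\beta(x^{k-1}y^{n-k})=e_kg/N,\qquad k=1,\ldots,n.
\end{equation}
The group $\QQ/\ZZ$ is divisible. Hence such a $\beta$ exists if and only if the map defined by \eqref{beta} on forms of degree $n-1$ annihilates those which lie in $(f(x),F(y))+(x,y)^n$.

This can be tested after tensoring with $\Zp$, for each $p$. In $\Zp[[x]]$ the polynomials $f$ and $F$ differ by units from $f_{N_p}$ and $f_{N_p}/f_{g_p}$. If $g_p=N_p$, the values \eqref{beta} are $p$-integral and there is no condition. Otherwise, by Proposition~\ref{prop.cone}, the forms in question are spanned by the multiples of $N_p/g_p$, which impose no condition, and by
$$
(N_p/Q)\bigl(x^{k+\varphi(Q)-1}y^{n-k-\varphi(Q)}-x^{k-1}y^{n-k}\bigr),\qquad Q/p\leq k\leq n+g_p-Q.
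$$
These give the stated congruences.
\end{proof}

\section{Classification of quantum lens spaces}\label{sec.class}

We now combine the two preceding sections and count the isomorphism classes.

Call $\m$ {\em almost semifree} if each of $m_0,\ldots,m_{n-1}$ is coprime with $N$ or divisible by $N$. Nothing is required of $m_n$. If $N$ is prime, every $\m$ is almost semifree. The {\em type} of $\m$ is the triple $(h,Z,g)$, where $h$ is the least $i<n$ with $m_i$ coprime with $N$, and
$$
Z=\{i\;|\;h<i<n,\ N\mbox{ divides }m_i\},\qquad g=\gcd(m_n,N).
$$
If there is no such $i$, the type is $(n,\emptyset,1)$. Coprime weights have type $(0,\emptyset,1)$.

\begin{theorem}\label{thm.main}
Let $N\geq2$, $n\geq1$, and let $\m$ and $\m'$ be almost semifree. The following are equivalent.
\begin{enumerate}
\item $C(L_q^{2n+1}(N;\m))$ and $C(L_q^{2n+1}(N;\m'))$ are isomorphic.
\item They are stably isomorphic.
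\item $\m$ and $\m'$ have the same type $(h,Z,g)$, and the following holds.
\begin{enumerate}
\item If $Z\neq\emptyset$, there is an $s$ coprime with $N$ such that $m_i'\equiv sm_i \pmod N$ for $h<i<n$.
\item If $Z=\emptyset$, there is an $s$ coprime with $g$ such that $m'_i\equiv sm_i\pmod g$ for $h<i<n$, and
\begin{equation}\label{blocks}
\prod_{i=k}^{k+\varphi(Q)-1}m_i\equiv\prod_{i=k}^{k+\varphi(Q)-1}m'_i\pmod Q
\end{equation}
for every prime $p$, every power $Q$ of $p$ with $g_p<Q\leq N_p$, and all $k$ with $h+Q/p\leq k\leq n+g_p-Q$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). We use \eqref{model} throughout. To derive (3) from (2) we use the maps $\sigma$ and $\theta_X$ of Lemma~\ref{lem.k}. To derive (1) from (3) we show that, after an application of (R1), the matrices $B$ and $B'$ are equivalent, and apply Lemma~\ref{lem.moves}. Condition (3) is not affected by (R1), because $s^{\varphi(Q)}\equiv1$ modulo $Q$.

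{\em Step 1: the type, and reduction to $h=0$.} Every vertex of level $i>0$ lies below a vertex of level $i-1$, so $\sigma$ preserves levels. If $v$ and $w$ have levels $i$ and $i+1$, then $K(\{v,w\})=\ZZ\oplus\ZZ/B_{vw}\ZZ$. So the number of edges from level $i$ to level $i+1$ is preserved too. It is $1$ for $i<h$, and $N$ for $i=h<n$. A level $i>h$ has $\gcd(m_i,N)$ vertices. Thus (2) implies that the types agree, which we assume from now on. If $h=n$ the two graphs coincide, so let $h<n$.

The levels $h,\ldots,n$ form the graph $E(N;m_h,\ldots,m_n)$, which we call the tail. The conclusions of Lemma~\ref{lem.k} restrict to the tails. In the other direction, each level $i\leq h$ consists of one vertex, which lies above all later levels, and $B_{(i,0),(i+1,0)}=1$ for $i<h$. For $i=0,\ldots,h-1$ in turn, we can use the column of $(i+1,0)$ to clear the rest of the row of $(i,0)$, without changing the other rows. So the equivalence class of a matrix with these entries equal to $1$ depends only on its tail. The entries in question are not changed by multiplication by elements of $\cU$, hence equivalent tails give equivalent matrices. We may therefore assume that $h=0$.

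Denote by $\sigma_i$ the permutation of level $i$, identified with $\ZZ_{\gcd(m_i,N)}$. Suppose that $i<j$ and that $m_i,\ldots,m_{j-1}$ are coprime with $N$, and put $c=\gcd(m_j,N)$. By Lemma~\ref{lem.ring}, both $K[i,j]$ and $K'[i,j]$ are the group
$$
K=\ZZ[t]/\bigl(1-t^N,\,x^{j-i}(1-t^c)\bigr).
$$
For $k\leq j-i$ the subgroup $x^kK$ is spanned by the vertices of levels at least $i+k$, and $x^{j-i+1}K$ is spanned by differences of vertices of level $j$. By \eqref{unip}, the automorphism $\theta$ of $K$ given by Lemma~\ref{lem.k} preserves these subgroups, and
\begin{equation}\label{bottom}
\theta(t^r\Pi_{i,j})=t^{\sigma_j(r)}\Pi'_{i,j}.
\end{equation}
Since $1-t^m\equiv mx$ modulo $x^2$, \eqref{unip} also shows that, for $1\leq k\leq j-i$,
\begin{equation}\label{graded}
\theta\mbox{ acts on }x^kK/x^{k+1}K\cong\ZZ_N\mbox{ as multiplication by }\prod_{l=i}^{i+k-1}m'_lm_l^{-1}.
\end{equation}

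{\em Step 2: the initial run of coprime weights.} Assume (2). Let $j\geq2$, let $m_0,\ldots,m_{j-1}$ be coprime with $N$, and let $c=\gcd(m_j,N)$. We claim that $\sigma_j(r)=sr+b$ for some $s,b\in\ZZ_c$, and that $m'_k\equiv sm_k$ modulo $c$ for $0<k<j$.

In $K=K[0,j]$ the subgroup $(1-t^c)K$ is finite, being annihilated by $f_N/f_c$ and $x^j$. The quotient $R=\ZZ[t]/(1-t^c)$ is torsion-free, so $\theta$ induces an automorphism $\bar\theta$ of $R$. Let $\sigma_j$ act additively on $R$ by $t^r\mapsto t^{\sigma_j(r)}$. Put $\rho=\sum_{k=0}^{c-1}kt^{km_{j-1}}$. Then $(1-t^{m_{j-1}})\rho=f_c-c$ in $R$. As $j\geq2$, $\Pi_{0,j-1}$ annihilates $f_c$, and so
$$
\Pi_{0,j}\,\rho=-c\,\Pi_{0,j-1}.
$$
The same holds for $\m'$. Apply $\bar\theta$, using \eqref{bottom} and $\bar\theta(\Pi_{0,j-1})\in\Pi'_{0,j-1}+\Pi'_{0,j}R$. The annihilator of $\Pi'_{0,j}$ in $R$ is $\ZZ f_c$, so we obtain $\sigma_j(\rho)-\rho'\in cR+\ZZ f_c$. The coefficient of $t^{\sigma_j(r)}$ in this element is $rm_{j-1}^{-1}-\sigma_j(r)(m'_{j-1})^{-1}$ modulo $c$, which is therefore independent of $r$. Thus $\sigma_j(r)=sr+b$ with $s=m'_{j-1}m_{j-1}^{-1}$.

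Both $\Pi'_{0,j}$ and $\Pi_{0,j}(t^s)$ generate $x^jR$, so $t^b\Pi'_{0,j}=\epsilon(t)\Pi_{0,j}(t^s)$ for some $\epsilon\in R$. By \eqref{bottom}, $\bar\theta(a(t))=\epsilon(t)a(t^s)$ for all $a\in x^jR$. The formula extends to $xR$, in which $x^jR$ has finite index. Hence, for $k\geq1$, $\bar\theta$ acts on $x^kR/x^{k+1}R\cong\ZZ_c$ as multiplication by $\epsilon(1)s^k$. Comparing with \eqref{graded} for consecutive values of $k$ proves the claim.

{\em Step 3: the case $Z\neq\emptyset$.} If (3a) holds, then the graphs coincide after an application of (R1), by (R2). Conversely, assume (2). Let $i\in Z$, let $j$ be the next element of $Z\cup\{n\}$, and consider $\theta$ on $K[i+1,j]$. By the last statements of Lemmas~\ref{lem.k} and~\ref{lem.ring}, $\theta$ maps $\ZZ t^r$ onto $\ZZ t^{\sigma_i(r)}$. Evaluation at $t=1$ sends the vertices of level $i+1$ to $1$ and the others to $0$, so it is preserved by $\theta$. Therefore $\theta(t^r)=t^{\sigma_i(r)}$. If $j=i+1\in Z$, this says that $\sigma_j=\sigma_i$.

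Let $j\geq i+2$, and put $s=m'_{i+1}m_{i+1}^{-1}\in\ZZ_N$. Applying \eqref{graded} with $k=1$ to $1-t^r$, we find $\sigma_i(r)=\sigma_i(0)+sr$. Thus $\theta(a(t))=t^{\sigma_i(0)}a(t^s)$, which acts on the $k$-th quotient as multiplication by $s^k$. By \eqref{graded}, $m'_l\equiv sm_l$ modulo $N$ for $i<l<j$. If moreover $j\in Z$, then \eqref{bottom} becomes $t^{\sigma_i(r)}\Pi'_{i+1,j}=t^{\sigma_j(r)}\Pi'_{i+1,j}$ in $\ZZ[t]/(1-t^N)$. Evaluation at a primitive $N$-th root of unity gives $\sigma_j=\sigma_i$.

So the $\sigma_i$, $i\in Z$, are one and the same permutation of $\ZZ_N$. Let $0<l<n$ and $l\notin Z$. The last paragraph, or Step 2 with $j=\min Z$, shows that this permutation is affine with slope $m'_lm_l^{-1}$. Hence this ratio does not depend on $l$, which is (3a).

{\em Step 4: the case $Z=\emptyset$, reduction to a single group.} For $n=1$ condition (3b) is empty and the graphs coincide by (R2). Let $n\geq2$. By Step 2 with $j=n$, the first condition in (3b) follows from (2), so we assume it. Lift $s$ to a unit modulo $N$. By (R1) and (R2) we may then assume that
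$$
m'_i\equiv m_i\pmod g,\qquad 0\leq i<n.
$$
Put $K=K[0,n]$ and $\Pi_k=\Pi_{0,k}$. Call an additive automorphism $\theta$ of $K$ {\em special} if
$$
\theta(\Pi_k)\in\Pi'_k+x^{k+1}K\quad(0\leq k<n),\qquad\theta(t^r\Pi_n)=t^r\Pi'_n\quad(r\in\ZZ_g).
$$
This is condition \eqref{unip} with $\sigma$ the identity.

If (2) holds, then $\sigma_n(r)=r+b$ by Step 2, and $t^{-b}\theta$ is special. Conversely, let $\theta$ be special. Expressing each $\theta[v]$ through the vertices of the second graph gives a matrix $V\in\cU$ which induces $\theta$. Since $V$ and $\theta$ are invertible, the rows of $BV$ and $B'$ span the same lattice. In both matrices the rows of level $n$ vanish. The row of level $i<n$ starts at level $i+1$, with the entry $N$ if $i<n-1$ and with $(N/g,\ldots,N/g)$ if $i=n-1$. So the non-zero rows form two bases of the lattice, related by a unitriangular matrix, and $B'=UBV$ for some $U\in\cU$. It remains to prove that a special automorphism exists if and only if the congruences \eqref{blocks} hold.

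{\em Step 5: special automorphisms.} For $1\leq k\leq n$ choose integers $w_k\equiv\prod_{l<k}m'_lm_l^{-1}$ modulo $N$, and write $w_k=1+ge_k$. Multiplication by $x$ identifies $M_1$ with $xK/x^{n+1}K$. Multiplication by $1-t^g=xf_g$ gives an injection $\iota:M_2\to K$ onto the torsion subgroup. For $0\leq k\leq n$,
\begin{equation}\label{iota}
\iota^{-1}(x^{k+1}K)=x^kM_2,
\end{equation}
because $x^k\mid f_g(a-Fa')$ in $\ZZ[x]$ implies $x^k\mid a-Fa'$. Corresponding factors of $\Pi_n$ and $\Pi'_n$ differ by multiples of $1-t^g$, so $x^{n-1}(1-t^g)$ divides $\Pi'_n-\Pi_n$. Thus, in $K$,
\begin{equation}\label{diff}
\Pi'_n-\Pi_n\in\iota M_2,\qquad x(\Pi'_n-\Pi_n)=0.
\end{equation}

Let $\theta$ be special. By \eqref{diff}, it is the identity on $x^{n+1}K$. The induced map on the torsion-free group $R=K/\iota M_2$ is the identity on $x^nR$, and hence on $xR$. Therefore
\begin{equation}\label{thetaD}
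\theta(xa)=xa+\iota D(a),\qquad a\in\ZZ[x],
\end{equation}
for an additive map $D:M_1\to M_2$. Now $\theta(x^k)\equiv w_kx^k$ and $\iota(x^{k-1})\equiv gx^k$ modulo $x^{k+1}K$, for $1\leq k\leq n$. So \eqref{iota} shows that $D$ has diagonal $(e_1,\ldots,e_n)$.

Conversely, given $D$ with this diagonal, define $\theta$ on $K=\ZZ1\oplus xK$ by $\theta(1)=1$ and \eqref{thetaD}. It preserves each $x^kK$, is the identity on $x^{n+1}K$, and acts on $x^kK/x^{k+1}K$ by the unit $w_k$ for $1\leq k\leq n$. Hence it is bijective, and $\theta(\Pi_k)\in\Pi'_k+x^{k+1}K$ for $k\leq n$. By \eqref{diff} and \eqref{iota},
$$
\theta(\Pi_n)-\Pi'_n\in\iota M_2\cap x^{n+1}K=0.
$$
Using \eqref{diff} once more, $\theta(t^r\Pi_n)=\Pi'_n+(t^r-1)\Pi_n=t^r\Pi'_n$. Thus $\theta$ is special.

Finally, $e_k\equiv e_{k+\varphi(Q)}$ modulo $Q/g_p$ if and only if $w_k\equiv w_{k+\varphi(Q)}$ modulo $Q$, and this is \eqref{blocks}. Proposition~\ref{prop.diag} completes the proof.
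\end{proof}

Step 1 also shows that the stable isomorphism class determines $n$, and determines $N$ unless $h=n$. Nothing was lost, therefore, by fixing these two parameters. For prime $N$ the theorem takes the following form.

\begin{corollary}\label{cor.prime}
Let $p$ be a prime and let $\m$ be arbitrary. Let $h$ be the least index with $p\nmid m_h$, and $h=n$ if there is none. A complete isomorphism invariant of $C(L_q^{2n+1}(p;\m))$ consists of $h$, the set of $i>h$ with $p\mid m_i$, and
\begin{itemize}
\item the vector $(m_{h+1},\ldots,m_{n-1})$ over $\FF_p$ up to a non-zero scalar, if this set is not empty;
\item the sequence of products in $\FF_p$ of $p-1$ consecutive entries of that vector, if it is empty.
\end{itemize}
\end{corollary}
\begin{proof}
In the first case $Z\neq\emptyset$ or $g=p$, so the congruences \eqref{blocks} do not occur. In the second, $Z=\emptyset$, $g=1$ and $Q=p$.
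\end{proof}

\begin{corollary}\label{cor.count}
Let $n\geq2$ and $g\mid N$. The algebras $C(L_q^{2n+1}(N;\m))$ with $m_0,\ldots,m_{n-1}$ coprime with $N$ and $\gcd(m_n,N)=g$ fall into exactly
$$
\varphi(g)^{n-2}\prod_{p\mid N}\ \prod_{g_p<Q\leq N_p}\left(\frac{\varphi(Q)}{\varphi(Q/p)}\right)^{\nu(Q)},\qquad\nu(Q)=\max(0,\,n+1+g_p-Q-Q/p),
$$
isomorphism classes, where $Q$ runs through powers of the prime $p$. All classes contain equally many weight vectors modulo $N$. For coprime weights the number of classes is
\begin{equation}\label{count}
\prod_{p\mid N}(p-1)^{\max(0,\,n+1-p)}\prod_{p^b\mid N,\ b\geq2}p^{\max(0,\,n+2-p^b-p^{b-1})}.
\end{equation}
\end{corollary}
\begin{proof}
Condition (3b) says that $(m'_im_i^{-1})_{0<i<n}$ lies in a certain subgroup of $(\ZZ_N^\times)^{n-1}$. We need its index, and can treat each prime separately. The condition modulo $g_p$ has index $\varphi(g_p)^{n-2}$.

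Let $Q>g_p$, and suppose that a vector satisfies all the conditions with moduli dividing $Q/p$. Then its $\nu(Q)$ block products for $Q$ are congruent to $1$ modulo $Q/p$. If $Q/p=g_p$, this holds because they are congruent to $s^{\varphi(Q)}$. If $Q/p>g_p$, it holds because each block is a disjoint union of $p$ blocks for $Q/p$. So these products lie in the kernel of $\ZZ_Q^\times\to\ZZ_{Q/p}^\times$. The blocks begin at distinct indices, so the products take all values in this kernel independently and equally often, as we run through the lifts of the vector from modulus $Q/p$ to modulus $Q$. Hence $Q$ contributes the factor $(\varphi(Q)/\varphi(Q/p))^{\nu(Q)}$ to the index.
\end{proof}

\begin{example}
(1) For $N=9$, $n=11$ and coprime weights, the invariants are $m_1m_2,m_2m_3,\ldots,m_9m_{10}$ modulo $3$ and $m_3m_4\cdots m_8$ modulo $9$. There are $2^9\cdot3=1536$ classes. The weight vectors
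$$
(1,1,1,1,1,1,1,1,1,1,1,1)\quad\mbox{and}\quad(1,1,1,4,1,1,1,1,1,1,1,1)
$$
agree modulo $3$, but their algebras are not stably isomorphic.

(2) For $N=4$ and odd weights, the invariants are $m_km_{k+1}$ modulo $4$, $2\leq k\leq n-3$. There are $2^{\max(0,n-4)}$ classes.

(3) A singular last weight can reveal invariants in a lower dimension. By (2), all $C(L_q^9(4;\m))$ with odd weights are isomorphic. For $m_4=2$, however, $m_2m_3$ modulo $4$ is an invariant, and $C(L_q^9(4;1,1,1,1,2))\not\cong C(L_q^9(4;1,1,1,3,2))$.
\end{example}

\begin{remark}
For $n=3$, formula \eqref{count} gives two classes if $3\mid N$ and one otherwise, as found in \cite{ERRS1}. It exceeds $1$ exactly when $n\geq p$ for an odd prime $p\mid N$, or $n\geq5$ and $4\mid N$, which is the main theorem of \cite{JKR}. The first product in \eqref{count} is \eqref{jkr}. Thus the bound of \cite{JKR} is attained if and only if $n+1<p(p+1)$ for every prime $p$ with $p^2\mid N$, and it is attained in all dimensions precisely when $N$ is square-free.

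Theorem~\ref{thm.main} does not cover composite $N$ with $1<\gcd(m_i,N)<N$ for some $i<n$. For $n\leq3$ and a single non-coprime weight, this situation is treated in \cite{GZ}.
\end{remark}

\end{document}
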